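\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\par\medskip\noindent\textbf{Remark:}}{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\EVAL}{\operatorname{EVAL}}
\newcommand{\simp}{\operatorname{simp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\BIS}{\#\mathrm{BIS}}
\newcommand{\red}{\le_{\mathrm T}^{\mathrm P}}

\title{\textbf{A short proof of the dichotomy for bounded degree graph homomorphisms with nonnegative weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Govorov, Cai and Dyer proved that a graph homomorphism function with nonnegative edge and vertex weights is either computable in polynomial time on all graphs, or \#P-hard on simple graphs of bounded degree. Their proof works with vertex weights that depend on the degree, and it ends by invoking the dichotomy of Bulatov and Grohe. We give a proof that needs neither. Padding the vertices with $4$-cycles normalizes the edge weights to a matrix with ones on the diagonal and smaller entries elsewhere. For such a matrix, hardness follows in a few lines from the hardness of counting independent sets in bipartite graphs. The Bulatov-Grohe dichotomy comes out as a corollary.
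\end{abstract}

\section{Introduction}

A homomorphism from a graph $G$ to a graph $H$ is a map $V(G)\to V(H)$ that sends edges to edges. Counting these maps, a subject that goes back to Lov\'asz~\cite{Lovasz}, includes counting proper colorings and independent sets. If $H$ carries edge weights, given by a symmetric $m\times m$ matrix $A$, and vertex weights, given by $D=\diag(D_1,\dots,D_m)$, the count becomes the \emph{partition function}
\begin{equation}\label{eq:Z}
Z_{A,D}(G)=\sum_{\xi\colon V(G)\to[m]}\ \prod_{v\in V(G)}D_{\xi(v)}\prod_{uv\in E(G)}A_{\xi(u),\xi(v)}.
\end{equation}
We write $Z_A$ when $D$ is the identity matrix.

For each fixed $A$, computing $Z_A$ is either in polynomial time or \#P-hard. This was shown by Dyer and Greenhill~\cite{DG} for $\{0,1\}$-matrices, by Bulatov and Grohe~\cite{BG} for nonnegative matrices, by Goldberg, Grohe, Jerrum and Thurley~\cite{GGJT} for real matrices, and by Cai, Chen and Lu~\cite{CCL} for complex matrices. The hardness result of Dyer and Greenhill already held for graphs of bounded degree. Govorov, Cai and Dyer~\cite{GCD} obtained hardness on bounded degree simple graphs for nonnegative $A$ and $D$. Cai and Govorov~\cite{CG} then treated complex $A$, using a refinement of the gadget in~\cite{GCD} and, again, the theorem of~\cite{BG}. The recent planar classifications of Liu and Meng~\cite{LM} and Cai and Tang~\cite{CT} also cover nonnegative matrices, but their main theorems do not bound the degree.

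The proof in~\cite{GCD} has two costly parts. First, it merges proportional rows of $A$, and a merged row acquires a vertex weight $\sum_j\alpha_j\mu_j^{\deg(v)}$ that depends on the degree. These weights are carried through two auxiliary counting problems until they can be moved onto the edges. Second, the reduction arrives at a general nonnegative matrix, so it needs the hardness theorem of Bulatov and Grohe. That theorem has a long proof of its own; see~\cite{BG}, or~\cite{GT} for a streamlined account.

In this paper we remove both parts by one normalization. A path of length $4$ acts as a Gram matrix $M$, and a $4$-cycle attached at a vertex acts as the diagonal of $M$. We replace each edge by two such paths, and attach $4$-cycles until all the original vertices have the same degree. The vertex weights then no longer depend on the vertex, and the edge weights become the squared cosines $M_{ij}^2/(M_{ii}M_{jj})$. After merging equal rows, we have a matrix $N$ with ones on the diagonal and smaller entries elsewhere. The entrywise powers of $N$ tend to the identity, so one of them is nonsingular, and this is all that is needed to simulate vertices of large degree. Moreover, under $N$ every change of value along an edge is penalized. The heaviest assignments that separate two terminals are therefore minimum cuts, and counting those is \#P-hard.

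Several ingredients are borrowed, and we prove them in the form we need. Replacing a vertex by a cycle of thickened paths, and extrapolating to paths of length zero, is the central idea of~\cite{GCD}. It builds on~\cite{DG}, where equal rows are merged and a thickened Gram matrix is made nonsingular. The graph that turns bipartite independent sets into minimum cuts is essentially that of Provan and Ball~\cite{PB}. Isolating extreme weights by thickening is standard~\cite{BG}, and minimum cuts are isolated by heavy edges in~\cite{GJ}. Interpolation as a method of reduction goes back to Valiant~\cite{Valiant}. Our contribution is the padding step, together with the observation that it leads to a matrix whose hardness can be proved directly.

\section{Preliminaries}

The entries of $A$ and $D$ are fixed real algebraic numbers. All computations take place in a fixed number field, where arithmetic and the solution of linear systems take polynomial time~\cite{Lenstra}. We write $[m]=\{1,\dots,m\}$, and $\red$ for polynomial-time Turing reducibility. Graphs are undirected and may have parallel edges and loops, a loop adding $2$ to the degree. A \emph{simple} graph has neither.

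\begin{definition}
$\EVAL(A,D)$ is the problem of computing \eqref{eq:Z} for an input graph $G$, and $\EVAL(A)=\EVAL(A,I)$. A superscript $(\Delta)$ restricts the inputs to maximum degree at most $\Delta$, and a subscript $\simp$ restricts them to simple graphs.
\end{definition}

\begin{definition}
A nonnegative symmetric matrix is \emph{block-rank-$1$} if there are pairwise disjoint nonempty index sets $T_1,\dots,T_k,P_1,\dots,P_l,Q_1,\dots,Q_l$, with $k,l\ge0$, such that the matrix is positive and of rank one on each of the \emph{blocks} $T_i\times T_i$, $P_j\times Q_j$, $Q_j\times P_j$, and is zero elsewhere.
\end{definition}

We use only one hardness result.

\begin{theorem}[Provan and Ball~\cite{PB}]\label{thm:PB}
The problem $\BIS$ of counting the independent sets of a given bipartite graph is \#P-complete.
\end{theorem}

To \emph{$p$-thicken} an edge is to replace it by $p$ parallel edges. This turns its weight matrix $A$ into the entrywise power $A^{\odot p}$. We write $T_pG$ for $G$ with every edge $p$-thickened. Next, suppose that $u$ and $v$ are joined by a path of length $r$ whose internal vertices have no other neighbors. Summing over the values of those vertices in \eqref{eq:Z} gives the factor $(A(DA)^{r-1})_{\xi(u),\xi(v)}$. This also holds when $u=v$.

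\section{Dichotomy for bounded degree graphs}

The following is the main theorem of~\cite{GCD} (Theorem~3.2 in the arXiv version).

\begin{theorem}\label{thm:main}
Let $A$ be a nonnegative symmetric $m\times m$ matrix and $D$ a nonnegative diagonal $m\times m$ matrix. Let $A'$ be the principal submatrix of $A$ on $\{i: D_i>0\}$. If $A'$ is block-rank-$1$, then $\EVAL(A,D)$ is in polynomial time. Otherwise $\EVAL_{\simp}^{(\Delta)}(A,D)$ is \#P-hard for some $\Delta>0$.
\end{theorem}

Taking $D=I$ and dropping the restrictions on the input gives the Bulatov-Grohe dichotomy. A remark at the end of Section~\ref{sec:hard} shows that $\Delta=2m+2$ always suffices. We do not address the conjecture of~\cite{DG} that degree $3$ is enough for $\{0,1\}$-matrices.

An assignment that uses an index $i$ with $D_i=0$ has weight zero. So we delete these indices, and assume from now on that all $D_i>0$ and $A'=A$. Section~\ref{sec:hard} proves hardness, and Appendix~\ref{app:easy} gives the known algorithm for the tractable case. Appendix~\ref{app:lemmas} contains two routine lemmas, one on the Cauchy-Schwarz inequality and one on Vandermonde systems.

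\section{Hardness proof}\label{sec:hard}

Suppose that $A$ is not block-rank-$1$. A zero row of $A$ matters only at isolated vertices, and the graphs on which we evaluate $Z_{A,D}$ will have none. So we delete the zero rows and columns; the remaining matrix is still not block-rank-$1$. Put
\[
B=ADA,\qquad M=BDB=A(DA)^3,
\]
so that $M$ is the weight matrix of a path of length $4$. It is also the Gram matrix of the rows of $B$ under the inner product $\langle x,y\rangle=\sum_kD_kx_ky_k$. These rows are nonzero, because $B_{ii}>0$.

The rows of $B$ span a certain number $s$ of distinct lines. Number the lines, and let $\pi(i)\in[s]$ be the line of row $i$. Let $N$ be the $s\times s$ matrix of squared cosines of the angles between the lines:
\begin{equation}\label{eq:N}
M_{ij}^2=M_{ii}\,M_{jj}\,N_{\pi(i),\pi(j)}.
\end{equation}
Since $A$ is not block-rank-$1$, some two distinct lines are not orthogonal (Lemma~\ref{lem:oblique}). Hence
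\begin{equation}\label{eq:c}
N_{aa}=1\ \text{ for all } a,\qquad\text{and}\qquad c=\max_{a\ne b}N_{ab}\ \text{ satisfies }\ 0<c<1.
\end{equation}
In particular $N^{\odot p}\to I$ as $p\to\infty$, so we can fix $p\ge1$ such that $N^{\odot p}$ is nonsingular. Set
\[
d=2p+1,\qquad W=\diag(W_1,\dots,W_s),\qquad W_a=\sum_{i:\,\pi(i)=a}D_iM_{ii}^{\,d}>0.
\]
The next three subsections prove, from right to left, the reductions
\begin{equation}\label{eq:chain}
\BIS\ \red\ \EVAL(N)\ \red\ \EVAL^{(d)}(N,W)\ \red\ \EVAL_{\simp}^{(2d)}(A,D).
\end{equation}

\subsection{Padding with $4$-cycles}

Let $H$ have maximum degree at most $d$. Form $H^*$ by replacing each edge $uv$ with two paths of length $4$ from $u$ to $v$, and attaching $d-\deg_H(v)$ cycles of length $4$ at each vertex $v$ of $H$. All the internal vertices of these paths and cycles are new. Then $H^*$ is simple, even if $H$ has loops or parallel edges. Its old vertices have degree $2d$, and its new vertices have degree $2$. Summing over the new vertices, and then applying \eqref{eq:N} to each edge, we get
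\begin{align*}
Z_{A,D}(H^*)
&=\sum_{\xi\colon V(H)\to[m]}\ \prod_{v\in V(H)}D_{\xi(v)}M_{\xi(v),\xi(v)}^{\,d-\deg_H(v)}\prod_{uv\in E(H)}M_{\xi(u),\xi(v)}^2\\
&=\sum_{\xi\colon V(H)\to[m]}\ \prod_{v\in V(H)}D_{\xi(v)}M_{\xi(v),\xi(v)}^{\,d}\prod_{uv\in E(H)}N_{\pi(\xi(u)),\pi(\xi(v))}
\ =\ Z_{N,W}(H).
\end{align*}
The last equality groups the assignments $\xi$ according to $\pi\circ\xi$. This proves the rightmost reduction.

\subsection{Interpolation using cycles}

We want to compute $Z_N(G)$ for an arbitrary graph $G$. An isolated vertex contributes a factor $s$, so assume there are none. Let $\mathcal P$ be the set of the $2|E(G)|$ ends of edges of $G$, which we call \emph{ports}. Arrange the ports at each vertex in a cyclic order, and let $h^+$ be the successor of the port $h$.

For $n\ge1$, build a graph $G_n$ from $\mathcal P$ as follows. Join the two ports of each edge of $G$ by an edge. Join each port $h$ to $h^+$ by a new path of length $n$, and $p$-thicken the edges of this path. Every vertex of $G_n$ has degree $2p$ or $2p+1=d$.

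Let $X=WN^{\odot p}$. In $Z_{N,W}(G_n)$, the path from $h$ to $h^+$, together with the vertex weight of $h$, contributes an entry of $X^n$. So for $n\ge1$ the value $Z_{N,W}(G_n)$ equals
\[
f(n)=\sum_{\zeta\colon\mathcal P\to[s]}\ \prod_{h\in\mathcal P}(X^n)_{\zeta(h),\zeta(h^+)}\prod_{\{h,h'\}\in E(G)}N_{\zeta(h),\zeta(h')}.
\]
This formula also makes sense at $n=0$. There $X^0=I$ forces all the ports at a vertex to take the same value, so $f(0)=Z_N(G)$.

The matrix $X$ is similar to $W^{1/2}N^{\odot p}W^{1/2}$, which is real, symmetric and nonsingular. So $X$ is diagonalizable with nonzero eigenvalues $\lambda_1,\dots,\lambda_s$, and each entry of $X^n$ is a fixed linear combination of $\lambda_1^n,\dots,\lambda_s^n$. Expanding the products gives
\[
f(n)=\sum_\mu\beta_\mu\,\mu^n\qquad\text{for all }n\ge0,
\]
where $\mu$ runs over the distinct products of $|\mathcal P|$ eigenvalues and the $\beta_\mu$ do not depend on $n$. By Lemma~\ref{lem:vandermonde}, polynomially many of the values $f(1),f(2),\dots$ yield all the $\beta_\mu$, and hence $f(0)=\sum_\mu\beta_\mu$. This proves the middle reduction.

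\subsection{Counting independent sets}

Let $G$ be a bipartite graph with sides $U,V$ and $t\ge1$ edges. An isolated vertex doubles the number of independent sets, so assume there are none. Form $G'$ by adding two vertices $x,y$ and, for each edge $uv$ with $u\in U$ and $v\in V$, two new edges $xu$ and $vy$. Thus the edges of $G'$ split into $t$ paths $x,u,v,y$. Let $G''$ be $G'$ with $x$ and $y$ identified. For $n\ge1$,
\[
Z_N(T_nG')-Z_N(T_nG'')=\sum_{\substack{\zeta\colon V(G')\to[s]\\ \zeta(x)\ne\zeta(y)}}w(\zeta)^n,
\quad\text{where}\quad
w(\zeta)=\prod_{uv\in E(G)}N_{\zeta(x),\zeta(u)}N_{\zeta(u),\zeta(v)}N_{\zeta(v),\zeta(y)}.
\]
Each nonzero $w(\zeta)$ is a product of $3t$ nonzero entries of $N$. So by Lemma~\ref{lem:vandermonde} we can compute the coefficient of $(c^t)^n$, which is the number of $\zeta$ with $\zeta(x)\ne\zeta(y)$ and $w(\zeta)=c^t$.

Fix distinct values $\zeta(x)=a$ and $\zeta(y)=b$. Along each path $x,u,v,y$ the value of $\zeta$ changes at least once. By \eqref{eq:c}, an edge contributes at most $c<1$ if the value changes across it, and $1$ otherwise. So each path contributes at most $c$. Equality holds iff $N_{ab}=c$ and there is exactly one change, that is,
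\[
(\zeta(u),\zeta(v))\in\{(a,a),(a,b),(b,b)\}.
\]
Therefore $w(\zeta)=c^t$ iff $N_{ab}=c$, the map $\zeta$ sends $U\cup V$ into $\{a,b\}$, and
\[
\{u\in U:\zeta(u)=b\}\ \cup\ \{v\in V:\zeta(v)=a\}
\]
is an independent set of $G$. For each ordered pair $(a,b)$ with $N_{ab}=c$, every independent set arises from exactly one such $\zeta$. So the coefficient we computed is the number of independent sets of $G$ times the number of these pairs, and the latter is a positive constant.

This proves the leftmost reduction in \eqref{eq:chain}. By Theorem~\ref{thm:PB}, the hardness part of Theorem~\ref{thm:main} holds with $\Delta=2d$. \qed

\begin{remark}
One can always take $p=\lfloor s/2\rfloor$, which gives $\Delta=4p+2\le2m+2$. The argument is standard (see, e.g.,~\cite[Section~2.2]{LM}). Let $e_a$ be a unit vector on line $a$, so that $N^{\odot p}$ is the Gram matrix of the tensors $e_a^{\otimes2p}$. Given $a$, take the tensor product of the $s-1$ vectors $e_a-\langle e_a,e_b\rangle e_b$ for $b\ne a$ and of $2p-(s-1)\ge0$ copies of $e_a$. Its inner product with $e_b^{\otimes 2p}$ is $0$ for $b\ne a$, and with $e_a^{\otimes2p}$ it is $\prod_{b\ne a}(1-N_{ab})\ne0$. So the tensors $e_a^{\otimes 2p}$ are linearly independent, and $N^{\odot p}$ is nonsingular. Since every $H^*$ is bipartite, hardness holds for simple bipartite graphs of maximum degree at most $2m+2$.
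\end{remark}

\appendix

\section{Tractability part}\label{app:easy}

The algorithm is the usual one~\cite{BG,GCD}. Let $A$ be block-rank-$1$. The function $Z_{A,D}$ is multiplicative over connected components, and an isolated vertex contributes $\sum_iD_i$. So let $G$ be connected with at least one edge. By connectivity, every assignment of nonzero weight falls under exactly one of the following cases, for exactly one block.

\begin{enumerate}
\item[1)] It maps $V(G)$ into $T$, for a block $T\times T$. On this block $A_{ij}=x_ix_j$ with $x_i=\sqrt{A_{ii}}$, so these assignments contribute
\[
\prod_{v\in V(G)}\sum_{i\in T}D_ix_i^{\deg(v)}.
\]
\item[2)] The graph $G$ is bipartite, with sides $V_1,V_2$ fixed in advance, and the assignment maps $V_1$ into $R$ and $V_2$ into $S$, for a block $R\times S$ with $R\ne S$. On this block $A_{ij}=x_iy_j$ for some vectors $x,y$, so these assignments contribute
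\[
\Bigl(\prod_{v\in V_1}\sum_{i\in R}D_ix_i^{\deg(v)}\Bigr)\Bigl(\prod_{v\in V_2}\sum_{j\in S}D_jy_j^{\deg(v)}\Bigr).
\]
\end{enumerate}
There are at most $m$ blocks, and each contribution is computable in polynomial time.

\section{Two technical lemmas}\label{app:lemmas}

\begin{lemma}\label{lem:oblique}
Let $A$ be nonnegative and symmetric, without zero rows, and not block-rank-$1$. Let $D$ be positive diagonal. Then two rows of $B=ADA$ are neither proportional nor orthogonal under $\langle x,y\rangle=\sum_kD_kx_ky_k$.
\end{lemma}

\begin{proof}
We first find two such rows in $A$. Suppose there are none. Let $R_1,\dots,R_k$ be the classes of proportional rows of $A$, and let $S_l$ be the common support of the rows in $R_l$. Orthogonal nonnegative vectors have disjoint supports, so the $S_l$ are pairwise disjoint. Thus $A$ is positive of rank one on each rectangle $R_l\times S_l$, and zero elsewhere. These rectangles are the connected components of the bipartite graph that joins row $i$ to column $j$ when $A_{ij}>0$. Since $A$ is symmetric, transposition permutes them. The fixed rectangles have the form $T\times T$, and the others come in pairs $P\times Q$, $Q\times P$. The sets $T,P,Q$ that occur are the disjoint classes $R_l$. So $A$ is block-rank-$1$, a contradiction.

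Let rows $i,j$ of $A$ be neither proportional nor orthogonal. As $B$ is the Gram matrix of the rows of $A$, we have $B_{ij}>0$, and $B_{ij}^2<B_{ii}B_{jj}$ by Cauchy-Schwarz. So rows $i,j$ of $B$ contain a nonzero $2\times2$ minor, and are not proportional. They are nonnegative and both positive in column $i$, so they are not orthogonal.
\end{proof}

\begin{lemma}\label{lem:vandermonde}
Fix a number field $K$ and a finite set $\Gamma\subseteq K\setminus\{0\}$. Let $\Lambda_t$ be the set of products of $t$ elements of $\Gamma$, with repetition allowed. Then $|\Lambda_t|\le(t+1)^{|\Gamma|}$. If the values
\[
f(n)=\sum_{\mu\in\Lambda_t}\beta_\mu\,\mu^n\qquad(1\le n\le|\Lambda_t|)
\]
lie in $K$ and are given, then all the $\beta_\mu$ can be computed in time polynomial in $t$ and the size of these values.
\end{lemma}

\begin{proof}
A product is determined by how often it uses each element of $\Gamma$. This gives the bound, and lets us list $\Lambda_t$ without repetitions in polynomial time. The matrix $(\mu^n)$ of the linear system is a Vandermonde matrix with distinct nonzero nodes, so it is nonsingular. Its entries have size polynomial in $t$, and we solve the system by Gaussian elimination.
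\end{proof}

\end{document}
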